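\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\I}{\mathbf{I}}

\begin{document}

\title{A short proof of multi-scaling for the $n$-point density\\
of coalescing Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the two-sided bounds of Munasinghe, Rajesh, Tribe and Zaboronski on the
$n$-point density of coalescing Brownian motions directly from the Karlin--McGregor
formula, by choosing ancestors in neighbouring pairs.
\end{abstract}

\section{Introduction and statement of the main result} \label{s1}

On the line, the survivors of the reaction $A+A \to A$ avoid one another so strongly
that mean field theory fails. Renormalization group calculations \cite{MRZ} predicted
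that the chance of seeing $n$ particles in a fixed region decays like $t^{-\alpha(n)}$,
where
\[
\alpha(n) = \frac{n}{2} + \frac{n(n-1)}{4}.
\]
The non-linear dependence on $n$ is called multi-scaling. Munasinghe, Rajesh, Tribe and
Zaboronski \cite{MRTZ} proved the prediction for coalescing Brownian motions. Our purpose
is to give a simpler proof of their theorem.

Let $S \subset \R$ be a finite or countable set of starting points, possibly random.
Given $S$, the paths $(X^x : x \in S)$ start from $X^x_0=x$, and any finitely many of them
move as independent standard Brownian motions, except that paths which meet stay together.
Let $\xi_t = \{X^x_t : x \in S\}$. For intervals $D,D'$, write $D<D'$ if every point of $D$
lies to the left of every point of $D'$. A \emph{box} is a product
$A = A_1 \times \cdots \times A_n$ of bounded intervals $A_1< \ldots <A_n$, and we set
\[
p_t(A) = P\left[ \xi_t \mbox{ meets each of } A_1,\ldots,A_n \right].
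\]
The $n$-point density is the symmetric function given on $W_n = \{y_1< \ldots <y_n\}$ by
\begin{equation} \label{rho}
\rho_n(y;t) = \lim_{\delta \downarrow 0} \, \delta^{-n} \,
p_t\left( [y_1,y_1+\delta] \times \cdots \times [y_n,y_n+\delta] \right).
\end{equation}
The limit exists almost everywhere (see the appendix); elsewhere it may be read as either
the upper or the lower limit. Put $\Delta(y) = \prod_{i<j} |y_i-y_j|$.

Call $S$ \emph{non-degenerate} if there are $K,\ell_0,q>0$ such that, for every
$\ell \geq \ell_0$,
\begin{equation} \label{nd}
P\left[ S \cap [-K\ell,K\ell] \mbox{ contains $n$ points at mutual distances at least }
\ell \right] \geq q.
\end{equation}
This covers the initial conditions of \cite{MRTZ}, as we check in section \ref{s2}. It
holds for an unbounded deterministic set with bounded gaps, and for any translation
invariant random set that is not almost surely empty. Ergodicity is not needed.

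\begin{Theorem} \label{main}
Fix $n \geq 1$.
\begin{itemize}
\item[(i)] There is $C_2<\infty$, depending only on $n$, such that for every initial
condition
\[
\rho_n(y;t) \leq C_2 \, t^{-\alpha(n)} \Delta(y)
\quad \mbox{for all $t>0$ and $y \in W_n$.}
\]
\item[(ii)] If $S$ is non-degenerate and $L,t_0>0$, there is $C_1>0$, depending only on
$n,L,t_0$ and the constants in (\ref{nd}), such that
\[
\rho_n(y;t) \geq C_1 \, t^{-\alpha(n)} \Delta(y)
\quad \mbox{for all $t \geq t_0$ and $y \in W_n$ with $|y_i| \leq L t^{1/2}$.}
\]
\end{itemize}
\end{Theorem}
Part (i) is slightly stronger than the statement in \cite{MRTZ}, where
$|y_i| \leq Lt^{1/2}$ is assumed and $C_2$ depends on $L$.

The main difficulty is to make the upper bound uniform in $S$, because a sum over all
$n$-tuples of possible ancestors diverges as $S$ becomes dense. In \cite{MRTZ} the sum is
therefore taken at an intermediate time. There it is controlled by a separate estimate,
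which combines time reversal duality with a negative correlation inequality. The factor
$\Delta(y)$ then comes from the Harish-Chandra--Itzykson--Zuber integral and an
optimization over the unitary group.

We use none of these steps. We sum at time zero, but choose the ancestors in pairs that are
\emph{neighbours} in $S$. Two neighbouring rows of a Karlin--McGregor determinant differ
by an increment, and increments sum to at most a total variation, however dense $S$ is.
Thus row operations give the uniformity in $S$, while column operations give $\Delta(y)$.

Exact formulae for $\rho_n$ are known. Tribe and Zaboronski \cite{TZ} showed that under
the maximal entrance law $\xi_t$ is a Pfaffian point process, and deduced a sharp
asymptotic for $|y_i| \ll t^{1/2}$. The Pfaffian structure extends to deterministic
initial conditions and to other entrance laws \cite{GPTZ,TZ2}. The work closest to ours is
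that of \'Sniady \cite{Sn}. Extending a computation of Fomichov \cite{Fo}, he describes
consecutive survivors by a determinant built from the neighbouring starting points on the
two sides of each boundary between their sets of ancestors. There the two points that
bound a set of ancestors must merge, so a determinant for coalescing paths is required. We
keep only every second boundary. The chosen paths then never meet, and the classical
formula suffices.

The remaining ingredients are standard, namely divided differences \cite{dB} and the
Cauchy--Binet argument of total positivity \cite{Ka}. Our lower bound follows \cite{MRTZ}
in tracking $n$ well separated particles, and only the determinant estimate is proved
differently. The method relies on the ordering of the line. For the logarithmic
corrections in two dimensions, see \cite{LTZ}.

\section{Proof of the main result} \label{s2}

Let $g(x) = (2\pi)^{-1/2} e^{-x^2/2}$, and for an interval $D$ let
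$F_D(x) = \int_D g(y-x) \, dy$. The Karlin--McGregor formula \cite{KM} says that
independent Brownian motions started from $z \in W_r$, and killed when any two of them meet,
have density $\det(g(y_l-z_k))_{k,l \leq r}$ at $y \in W_r$ at time $1$. Coalescing paths
are independent until two of them meet, and paths that end in disjoint sets have not met.
So for a deterministic $S$, points $z_1< \ldots <z_r$ of $S$, and intervals
$D_1< \ldots <D_r$,
\begin{equation} \label{KM}
P\left[ X^{z_k}_1 \in D_k \mbox{ for } k=1,\ldots,r \right]
= \det\left( F_{D_l}(z_k) \right)_{k,l \leq r}.
\end{equation}

We need two estimates on determinants, which are proved in sections \ref{s3} and \ref{s4}.

\begin{Lemma} \label{l1}
For each $R>0$ there is $c(n,R)>0$ such that, for all $x,y \in W_n \cap [-R,R]^n$,
\[
\det\left( g(y_l-x_k) \right)_{k,l \leq n} \geq c(n,R) \, \Delta(x) \, \Delta(y).
\]
\end{Lemma}

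When $S$ is finite, call a tuple $z_1< \ldots <z_r$ of points of $S$ \emph{paired} if
$z_{2h}$ is the next point of $S$ after $z_{2h-1}$ whenever $2h \leq r$, and
$z_r = \max S$ in the case that $r$ is odd.

\begin{Lemma} \label{l2}
Let $S$ be finite and let $A$ be a box. If the intervals $D_1< \ldots <D_r$ include
$A_1,\ldots,A_n$, then
\[
\sum_{z \; \mathrm{paired}} \det\left( F_{D_l}(z_k) \right)_{k,l \leq r}
\leq C(n,r) \int_A \Delta(y) \, dy,
\]
where $C(n,r)<\infty$ depends only on $n$ and $r$.
\end{Lemma}

We shall prove, for boxes $A$, that
\begin{equation} \label{boxes}
C_1 \, t^{-\alpha(n)} \int_A \Delta(y) \, dy \; \leq \; p_t(A) \; \leq \;
C_2 \, t^{-\alpha(n)} \int_A \Delta(y) \, dy.
\end{equation}
The upper bound will hold without restriction, and the lower bound for non-degenerate $S$,
$t \geq t_0$ and $A \subseteq [-(L+1)t^{1/2},(L+1)t^{1/2}]^n$. Theorem \ref{main} follows
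by shrinking $A$ as in (\ref{rho}). By Brownian scaling, $p_t(A)$ equals $p_1(t^{-1/2}A)$
for the system started from $t^{-1/2}S$. Moreover
$\int_{t^{-1/2}A} \Delta = t^{-\alpha(n)} \int_A \Delta$, which accounts for the exponent.
So in both bounds we may work at time $1$.

\paragraph{The lower bound.}
Put $\lambda = \max(1,\ell_0 t_0^{-1/2})$ and $R = \max(K\lambda,L+1)$. For $t \geq t_0$,
apply (\ref{nd}) with $\ell = \lambda t^{1/2}$. With probability at least $q$, the set
$t^{-1/2}S$ contains points $x_1< \ldots <x_n$ in $[-R,R]$ with $\Delta(x) \geq 1$.
Condition on such an $S$. By (\ref{KM}) and Lemma \ref{l1}, the paths from these points end
in the respective sides of a box $A \subseteq [-R,R]^n$ with probability
\[
\int_A \det\left( g(y_l-x_k) \right) dy \geq c(n,R) \int_A \Delta(y) \, dy.
\]
This gives the lower bound with $C_1 = q \, c(n,R)$.

To check the examples, note that the event in (\ref{nd}) occurs, with $K=2n+1$, as soon as
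$S$ meets each interval $[2k\ell,(2k+1)\ell]$, $k=1,\ldots,n$. An unbounded set with
bounded gaps does so for all large $\ell$, after a reflection if necessary. If $S$ is
translation invariant, the probability that it meets all $n$ intervals is at least
\[
P[S \neq \emptyset] - n \, P\left[ S \neq \emptyset, \;
S \cap [-\ell/2,\ell/2] = \emptyset \right],
\]
and the second term tends to zero as $\ell \to \infty$.

\paragraph{The upper bound.}
By conditioning we may take $S$ to be deterministic. We may also take it to be finite,
since the event defining $p_1(A)$ is the increasing union of the corresponding events for
finite subsets that exhaust $S$.

Partition $\R$ into \emph{cells}: the intervals $A_1,\ldots,A_n$ and the at most $n+1$
intervals that make up their complement. Suppose that the cells met by $\xi_1$ are exactly
$D_1< \ldots <D_r$. The map $x \mapsto X^x_1$ is non-decreasing, so the sets
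$S_l = \{x \in S : X^x_1 \in D_l\}$ cut $S$ into $r$ consecutive non-empty blocks. Choose
\[
z_l = \max S_l \quad \mbox{for odd $l$,} \qquad
z_l = \min S_l \quad \mbox{for even $l$.}
\]
Then $z$ is paired, and $X^{z_l}_1 \in D_l$ for every $l$. A union bound and (\ref{KM}) give
\[
P\left[ \mbox{the cells met by $\xi_1$ are exactly } D_1,\ldots,D_r \right]
\leq \sum_{z \; \mathrm{paired}} \det\left( F_{D_l}(z_k) \right)_{k,l \leq r}.
\]
Now $p_1(A)$ is the sum of the left hand side over those lists of cells that include
$A_1,\ldots,A_n$. There are at most $2^{n+1}$ such lists, each with $r \leq 2n+1$. Applying
Lemma \ref{l2} to each list completes the proof of (\ref{boxes}).

\section{Proof of Lemma \ref{l1}, the lower bound on a single determinant} \label{s3}

For $u,v \in W_n$ we have
\begin{equation} \label{factor}
\det\left( g(v_l-u_k) \right)
= (2\pi)^{-n/2} e^{-(|u|^2+|v|^2)/2} \det\left( e^{u_k v_l} \right).
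\end{equation}
The left hand side is a continuous density in $v$, so $\det(e^{u_k v_l}) \geq 0$. Taking
$u_k = \log x_k$ shows that $\det(x_k^{a_l}) \geq 0$ whenever $0<x_1< \ldots <x_n$ and
$a_1< \ldots <a_n$.

The inequality in the lemma is unchanged when all the $x_k$ and $y_l$ are shifted by $2R$,
so assume that they lie in $[R,3R]$. Expand $e^{x_k y_l} = \sum_{a \geq 0} x_k^a y_l^a/a!$
and use the Cauchy--Binet formula:
\[
\det\left( e^{x_k y_l} \right) = \sum_{0 \leq a_1< \ldots <a_n}
\frac{\det(x_k^{a_l}) \, \det(y_k^{a_l})}{a_1! \cdots a_n!}
\geq \frac{\Delta(x) \, \Delta(y)}{0! \, 1! \cdots (n-1)!}.
\]
In the last step we kept only the term $a=(0,1,\ldots,n-1)$, all terms being non-negative.
By (\ref{factor}), the lemma holds with
$c(n,R) = (2\pi)^{-n/2} e^{-9nR^2} / \prod_{j=0}^{n-1} j!$.

\section{Proof of Lemma \ref{l2}, the upper bound on the paired sum} \label{s4}

For a smooth function $f$ on $\R$ let $\|f\| = \sup |f| + \int |f'|$. Every derivative of
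$g$ has finite norm. Also $\|F_D\| \leq 3$ for every interval $D$, since
$0 \leq F_D \leq 1$ and $F_D'(x) = g(a-x)-g(b-x)$, where $a \leq b$ are the (possibly
infinite) endpoints of $D$.

\paragraph{Rows.}
We first show that, for any $f_1,\ldots,f_r$ of finite norm,
\begin{equation} \label{rows}
\sum_{z \; \mathrm{paired}} \left| \det\left( f_l(z_k) \right)_{k,l \leq r} \right|
\leq r! \prod_{l=1}^r \|f_l\|.
\end{equation}
Write $S = \{x_1< \ldots <x_m\}$ and $s = \lfloor r/2 \rfloor$. A paired tuple is
determined by the indices $i_1,\ldots,i_s$ for which
$(z_{2h-1},z_{2h}) = (x_{i_h},x_{i_h+1})$. Subtract row $2h-1$ from row $2h$ for each
$h \leq s$, and expand over permutations $\sigma$, to get
\[
\left| \det\left( f_l(z_k) \right) \right| \leq \sum_{\sigma} \;
\prod_{k \; \mathrm{odd}} \|f_{\sigma(k)}\| \;
\prod_{h=1}^s \left| f_{\sigma(2h)}(x_{i_h+1}) - f_{\sigma(2h)}(x_{i_h}) \right|.
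\]
Sum each $i_h$ freely over $1,\ldots,m-1$. Since
$\sum_i |f(x_{i+1})-f(x_i)| \leq \|f\|$, this proves (\ref{rows}).

\paragraph{Columns.}
By linearity in the $n$ columns that belong to $A_1,\ldots,A_n$,
\[
\det\left( F_{D_l}(z_k) \right) = \int_A \det M(z,y) \, dy,
\]
where $M(z,y)$ is the matrix obtained on replacing each function $F_{A_j}$ by
$g(y_j - \cdot\,)$.

Fix $y \in A$, and let $q_j(x)$ be the divided difference of $u \mapsto g(u-x)$ at the nodes
$y_1,\ldots,y_j$. Newton's interpolation formula and the Hermite--Genocchi formula
(see \cite{dB}) state that
\[
g(y_j-x) = \sum_{i=1}^j q_i(x) \prod_{h<i} (y_j-y_h), \qquad
q_j(x) = \frac{E\left[ g^{(j-1)}(\theta_1 y_1 + \cdots + \theta_j y_j - x) \right]}{(j-1)!},
\]
where $\theta$ is uniform on the simplex $\{\theta_i \geq 0, \; \sum_i \theta_i = 1\}$.
The first formula is a triangular change of columns with determinant
$\prod_j \prod_{h<j} (y_j-y_h) = \Delta(y)$. Hence
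\[
\det M(z,y) = \Delta(y) \det\left( f_l(z_k) \right),
\]
where $f_l = q_j$ if $D_l = A_j$, and $f_l = F_{D_l}$ for the other $r-n$ values of $l$.
These functions do not depend on $z$. The second formula expresses $(j-1)!\,q_j$ as an
average of reflected translates of $g^{(j-1)}$, so $\|q_j\| \leq \|g^{(j-1)}\|/(j-1)!$
whatever the value of $y$. Applying (\ref{rows}) under the integral over $A$ proves the
lemma, with
\[
C(n,r) = r! \, 3^{r-n} \prod_{j=0}^{n-1} \frac{\|g^{(j)}\|}{j!}.
\]

\appendix
\section{A note on the limit defining $\rho_n$}

The proof of (\ref{boxes}) did not assume that a density exists. For completeness we deduce
this from (\ref{boxes}), along the lines of \cite[Appendix B]{MRTZ}.

Fix $t>0$. For Borel $U \subseteq W_n$, let $\mu_n(U)$ be the expected number of points of
$(\xi_t)^n$ in $U$. If $U$ is open, the number of such points is at most the lower limit, as
$m \to \infty$, of the number of half-open dyadic cubes of side $2^{-m}$ that lie in $U$ and
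meet $(\xi_t)^n$. These cubes are disjoint boxes, so Fatou's lemma and (\ref{boxes}) give
$\mu_n(U) \leq C_2 t^{-\alpha(n)} \int_U \Delta$. Thus $\mu_n$ has a density that is bounded
on bounded sets, for every $n$.

Now let $A$ be the box in (\ref{rho}), and let $N_j$ be the number of points of $\xi_t$ in
$A_j$. Then
\[
0 \leq \prod_i N_i - \I\left( N_i \geq 1 \mbox{ for all } i \right)
\leq \sum_j (N_j-1) \prod_i N_i.
\]
The $j$th term on the right has expectation twice the $\mu_{n+1}$-measure of a set of volume
$\delta^{n+1}/2$. Hence $\mu_n(A) - p_t(A) = O(\delta^{n+1})$. By Lebesgue's differentiation
theorem, the limit (\ref{rho}) exists for almost every $y$ and is the density of $\mu_n$.

\end{document}
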